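\documentclass[aip,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\const}{\mathrm{const}}
\newtheorem{result}{Result}

\begin{document}

\title{Desynchronizing two oscillators with a drifting trigger: exact threshold and optimal slip rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mau and Rosenblum showed that two synchronized oscillators can be unlocked by pulsing one of them once per cycle, at a fixed phase of either unit. For the case where only the unstimulated unit is observed, they left open how to choose the trigger and whether a working one exists. We solve this problem. First, we find the exact critical phase shift over all protocols with at most one pulse per cycle, including those that know the model and both phases. Next, we prove that for an open set of systems no fixed phase of the unstimulated unit works, at any pulse strength. In contrast, a trigger that drifts slowly through the cycle of this unit attains the critical shift. It does so for arbitrary coupling functions, from every initial state, and without knowledge of the phase response curve. The threshold extends to weakly coupled limit-cycle oscillators with pulses of finite duration, and a size-independent sufficient condition holds for networks. Finally, we determine the largest slip rate that a predetermined pulse schedule can guarantee near the threshold, including its sharp constant, and show that uniform drift attains it.
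\end{abstract}

\maketitle

\begin{quotation}
A pulse shifts an oscillator most when it arrives at the right phase. If we observe the oscillator that we stimulate, we can hit this phase every time. If we see only its partner, the aim deteriorates as soon as the two begin to separate, and they may simply lock again at a new phase difference. This paper shows that there is no need to aim. It suffices to fire each pulse slightly later in the partner's cycle than the previous one. The stimulated oscillator then cannot overtake the pulse train and falls steadily behind its partner. This rule works with pulses as weak as those of the best fully informed controller.
\end{quotation}

\section{Introduction}

Excessive neuronal synchrony accompanies Parkinson's disease and other disorders, which has prompted a long search for weak stimulation that destroys it~\cite{tass,rp}. The sites of recording and stimulation often differ. For instance, McNamara et al.~\cite{mcnamara} stimulated the basal ganglia of rats at preset phases of a cortical rhythm. Azodi-Avval and Gharabaghi~\cite{azodi} modeled two synchronized brain areas as coupled oscillators and proposed to stimulate at the most sensitive phase.

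Mau and Rosenblum~\cite{mr} studied the minimal version of this problem, in which one oscillator is stimulated and one is observed. They reduced stimulation at a fixed trigger phase to a one-dimensional map and demonstrated phase slips numerically. For observation of the stimulated unit, they identified an extremum of the phase response curve (PRC) as the best trigger. For observation of the other unit, they found that the extremum can fail and that slips can disappear when the pulses become stronger. They had no rule for choosing the trigger in this case, and noted that it might have to change if several locked states coexist.

Here, we show that observing the unstimulated unit costs nothing in pulse strength, provided that the trigger drifts. We obtain the exact threshold over all protocols, prove that a drifting trigger attains it whereas fixed triggers can fail altogether, and find the optimal drift speed near the threshold.

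Several ingredients have precedents. Montaseri et al.~\cite{montaseri} and Rosenblum~\cite{r20} varied a stimulation phase slowly in order to search for a value that suppresses a mean field. There, the variation stops once the search succeeds, whereas for us it is the mechanism of desynchronization. Our barrier argument is the familiar one behind the entrainment range of a monotone circle map~\cite{prk}, and the role of the PRC extrema is known from optimal entrainment~\cite{zlotnik,pyragas}. Open-loop entrainment of a selected rhythm was studied by Duchet et al.~\cite{duchet}, and slips in modulated Adler equations in Refs.~\onlinecite{gandhi,yamaguchi}. Recent work on desynchronization uses numerically computed full-state feedback on both oscillators~\cite{rajabi} or event-triggered feedback from the order parameter~\cite{yang}. Both require access to more than one unit.

Section~\ref{sec:ill} explains the idea with an example. Section~\ref{sec:theory} derives the threshold and compares the protocols. Section~\ref{sec:speed} treats the slip rate, and Section~\ref{sec:disc} lists the limitations. All results are analytical.

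\section{Illustration of the approach}
\label{sec:ill}

Take two identical, weakly coupled oscillators with phase difference $\eta=\vp_1-\vp_2$, sinusoidal coupling, and the PRC $Z(\vp_1)=\sin\vp_1$. In this section only, we spread the effect of each pulse over a cycle; the later proofs do not use this approximation.

If we pulse the first oscillator whenever $\vp_1=3\pi/2$, then $\dot\eta=-k\sin\eta-u$, where $k$ is the coupling strength and $u>0$ is proportional to the pulse action. Locking is lost for $u>k$. If we pulse it whenever $\vp_2=\sigma$, then
\begin{equation}
\dot\eta=-k\sin\eta+u\sin(\eta+\sigma)
=\mathrm{Im}\big[(ue^{i\sigma}-k)e^{i\eta}\big].
\end{equation}
The right-hand side has zeros for all $u$ and $\sigma$. Hence, a fixed trigger only relocates the locked state.

Now let $\sigma$ grow slowly. The locked state follows the argument of $ue^{i\sigma}-k$. For $u<k$, this argument merely oscillates. For $u>k$, it gains $2\pi$ per revolution of $\sigma$, so that each revolution produces a phase slip. We have recovered the threshold $u=k$ without observing the first oscillator and without choosing a trigger phase.

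\section{Desynchronizing with one pulse per cycle: theory}
\label{sec:theory}

We use the model of Ref.~\onlinecite{mr}. Between the pulses,
\begin{equation}
\dot\vp_1=g_1(\eta),\qquad \dot\vp_2=g_2(\eta),\qquad \dot\eta=f(\eta),
\label{eq:model}
\end{equation}
where $g_{1,2}$ are smooth, positive, and $2\pi$-periodic, and $f=g_1-g_2$ takes both signs. Any number of locked states is allowed. All phases are real numbers, not reduced modulo $2\pi$, and $\eta_n$ denotes the phase difference just before the $n$-th pulse.

A pulse acts as
\begin{equation}
\vp_1\mapsto K(\vp_1)=\vp_1-A(\vp_1),
\end{equation}
where the delay $A$ is continuous and $2\pi$-periodic, and $K$ is nondecreasing. For the Dirac kick of Ref.~\onlinecite{mr} with action $q$, we have $A=-qZ$, and monotonicity means $qZ'\ge-1$. For the limit of short rectangular pulses, $K$ is the time-$q$ flow of $\vp'=Z(\vp)$, which is increasing for every $q$. The largest delay and advance are
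\begin{equation}
\begin{aligned}
a_-&=\max A=A(\vp_-),\\
a_+&=\max(-A)=-A(\vp_+).
\end{aligned}
\end{equation}

Since $g_2>0$, we can use $\vp_2$ as a clock. Let $\Psi_L$ be the flow of $\mathrm{d}\eta/\mathrm{d}\vp_2=f/g_2$ over an interval of length $L$, and let $D_L(\eta)=\Psi_L(\eta)-\eta$. The map $\Psi_L$ is increasing, and $D_L$ has the sign of $f$. We define
\begin{equation}
c_-(L)=\max_\eta D_L,\qquad c_+(L)=\max_\eta(-D_L).
\label{eq:c}
\end{equation}
Both are positive, continuous, and increasing in $L$. Explicitly, $c_-(L)$ is the length of the longest interval on which $f>0$ and $\int g_2/f\dd\eta\le L$. In particular, $c_-(L)\le L\max(f/g_2)$. We write $\eta_c$ for a maximizer of $D_L$ and call it the bottleneck.

\subsection{A bound for all protocols}

A protocol is any rule that selects the pulses and their times, without accumulation. It may use the model and both phases, and may change the pulse at each step. We call it $L$-admissible if, from just before one pulse to just before the next, at least one of the two phases grows by $L$ or more. Both protocols of Ref.~\onlinecite{mr} are $2\pi$-admissible.

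\begin{result}\label{r:bound}
Under any $L$-admissible protocol, $\eta(t)$ is bounded below if no pulse delays $\vp_1$ by more than $c_-(L)$. It is bounded above if no pulse advances $\vp_1$ by more than $c_+(L)$.
\end{result}

For delays, choose $\eta_c$ such that $P=\eta_c+c_-\le\eta(0)$. Since $f>0$ on $[\eta_c,P]$, the free motion crosses no point of this interval downward. Thus, $\eta\ge P$ before the first pulse. Suppose that $\eta_n\ge P$. Then $\eta\ge\eta_c$ after the pulse and until the next one. If $\vp_2$ meanwhile grows by at least $L$, then $\eta_{n+1}\ge\Psi_L(\eta_c)=P$. Otherwise, $\vp_1$ grows by more than $\vp_2$, and $\eta_{n+1}>\eta_n\ge P$. By induction, $\eta(t)\ge\eta_c$ for all $t$.

For advances, choose a minimizer $\bar\eta$ of $D_L$ such that $P=\bar\eta-c_+\ge\eta(0)$. Now $f<0$ on $[P,\bar\eta]$. Suppose that $\eta_n\le P<\eta_{n+1}$. The free motion between these pulses starts at or below $\bar\eta$ and cannot cross $P$ upward. It is therefore a proper part of the orbit from $\bar\eta$ to $P$. Along this orbit, $\vp_2$ grows by $L$ and $\vp_1$ by $L-c_+$. The pulse adds at most $c_+$ to $\vp_1$, so both phases grow by less than $L$, contrary to admissibility. Hence, $\eta_n\le P$ for all $n$, and $\eta(t)\le\bar\eta$.

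\subsection{Observing the stimulated oscillator}

Let the pulses be triggered at $\vp_1=\vp_0+2\pi n$. Each then causes the same delay $A_0=A(\vp_0)$, which we assume to exceed $-2\pi$. The return map $\eta_{n+1}=\mathcal F(\eta_n)$ is continuous and commutes with shifts by $2\pi$. At a fixed point, both phases grow by $2\pi$, so that
\begin{equation}
D_{2\pi}(\eta-A_0)=A_0 .
\end{equation}
For $A_0>c_-(2\pi)$ or $A_0<-c_+(2\pi)$, this equation has no solution, and the periodic function $\mathcal F(\eta)-\eta$ stays away from zero. It equals $-A_0$ at points where $f(\eta-A_0)=0$, which fixes its sign. Thus, $\eta_n$ diverges linearly.

Together with Result~\ref{r:bound}, this shows that $c_\mp(2\pi)$ are the exact thresholds. Triggering at $\vp_\mp$, as proposed in Ref.~\onlinecite{mr}, is therefore optimal in pulse strength among all $2\pi$-admissible protocols.

\subsection{Observing the unstimulated oscillator: a fixed trigger}

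For pulses at $\vp_2=s_0+2\pi n$, the return map is
\begin{equation}
\mathcal F(\eta)=\Psi_{2\pi}\big(K(\eta+s_0)-s_0\big).
\end{equation}
It is nondecreasing, so a single point with $\mathcal F(\eta)\ge\eta$ bounds all orbits from below. Testing the point $\eta_c+c_-$, with $L=2\pi$, we see that persistent downward slips require
\begin{equation}
A(\eta_c+c_-+s_0)>c_- .
\end{equation}
Near the threshold, the PRC extremum must therefore be aligned with the bottleneck rather than with the locked state. This accounts for the failure of the latter choice in Ref.~\onlinecite{mr}. However, no alignment need suffice.

\begin{result}\label{r:fixed}
Suppose that one of the functions $Z$, $f$ is nonnegative on an arc of length $\ell$ and nonpositive on another such arc, while the other function has a zero in every closed arc of length $\ell$. Then $\eta$ stays bounded for every fixed trigger $s_0$ and every pulse strength. This remains true if pulses are skipped or their strength varies at fixed polarity.
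\end{result}

For both types of kick, $A$ has the sign of $-qZ$. By hypothesis, there is a point $\eta'$ with $f(\eta')\ge0$ and $A(\eta'+s_0)\le0$, and a point $\eta''$ with both inequalities reversed. These points can be chosen independently of $|q|$. Then $\mathcal F(\eta')\ge\Psi_{2\pi}(\eta')\ge\eta'$ and, likewise, $\mathcal F(\eta'')\le\eta''$. By monotonicity, the half-lines $\eta\ge\eta'+2\pi m$ and $\eta\le\eta''+2\pi m$ are invariant for all integers $m$ and all $|q|$, including $q=0$. This proves the claim.

The hypothesis holds for the example of Section~\ref{sec:ill}. It also holds for $Z=\sin\vp$, $f=\Delta-k\sin2\eta$ with $|\Delta|<k$, and for the monostable system $Z=\sin2\vp$, $f=\Delta-k\sin\eta$ with $|\Delta|<k/\sqrt2$. In the last two cases, it persists under $C^1$-small changes of $Z$ and $f$. For such systems, the remedies suggested in Ref.~\onlinecite{mr}, pausing and randomizing the strength, do not help either.

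\subsection{Observing the unstimulated oscillator: a drifting trigger}
\label{sec:drift}

We now apply the $n$-th pulse when
\begin{equation}
\vp_2=s_0+nL,\qquad L=2\pi+\delta>0 .
\label{eq:drift}
\end{equation}

\begin{result}\label{r:drift}
For every $s_0$ and every initial state,
\begin{align}
a_-\ge c_-(L)+\delta\ &\Rightarrow\ \eta_n\le\eta_0-n\delta+2\pi,\label{eq:down}\\
a_+\ge c_+(L)-\delta\ &\Rightarrow\ \eta_n\ge\eta_0-n\delta-2\pi.\label{eq:up}
\end{align}
Hence, every sufficiently small $\delta>0$ unlocks the system if $a_->c_-(2\pi)$, and every sufficiently small $\delta<0$ does so if $a_+>c_+(2\pi)$.
\end{result}

Let $\sigma_n=s_0+n\delta$, and let $x_n=\eta_n+\sigma_n$ be the value of $\vp_1-2\pi n$ just before the pulse. Then
\begin{equation}
x_{n+1}=K(x_n)+\delta+D_L\big(K(x_n)-\sigma_n\big).
\label{eq:x}
\end{equation}
Shift $\vp_-$ by a multiple of $2\pi$ such that $x_0\le\vp_-<x_0+2\pi$. If $x_n\le\vp_-$, monotonicity of $K$ gives
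\begin{equation}
x_{n+1}\le\vp_--a_-+\delta+c_-(L)\le\vp_- .
\label{eq:barrier}
\end{equation}
Thus, $x_n<x_0+2\pi$ for all $n$, which yields Eq.~\eqref{eq:down}. In the same way, $x_n\ge\vp_+$ implies $x_{n+1}\ge\vp_++a_++\delta-c_+(L)\ge\vp_+$, which yields Eq.~\eqref{eq:up}. The last assertion follows from the continuity of $c_\mp$.

For $\delta>0$, the protocol is $2\pi$-admissible and attains the bound of Result~\ref{r:bound}. For $\delta<0$, it is $(2\pi-|\delta|)$-admissible and attains the bound as $\delta\to0$. The most sensitive phase $\vp_-$ enters the proof but not the protocol. Moreover, stronger pulses cannot restore locking as long as they increase $a_-$. If both conditions in Result~\ref{r:drift} hold, the ratio of the mean frequencies is exactly $2\pi/(2\pi+\delta)$.

Even the margin $a_--c_-$ need not be known. Take increments $\delta_n>0$ with $\delta_n\to0$ and $\sum\delta_n=\infty$. Then Eq.~\eqref{eq:barrier} holds from some $n$ on, and $\eta_n\le\const-\sum_{j<n}\delta_j\to-\infty$. This single schedule produces infinitely many slips in every system with $a_->c_-(2\pi)$, although their guaranteed rate decays.

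\subsection{An example: sinusoidal coupling}

Let $g_1=\w_1-k_1\sin\eta$ and $g_2=\w_2+k_2\sin\eta$. We set $\Delta=\w_1-\w_2$, $k=k_1+k_2>|\Delta|$, and $\gamma=k_2/k$. Then $f=\Delta-k\sin\eta$ and $g_2=\w-\gamma f$, where $\w=\w_2+\gamma\Delta$ is the locked frequency. A free interval of duration $\tau$ therefore satisfies
\begin{equation}
\w\tau=L+\gamma D_L .
\label{eq:tau}
\end{equation}

At the bottleneck, $\Psi_L'=1$, so $f/g_2$ has equal values at $\eta_c$ and $\eta_c+c_-$. Since $f/g_2$ is a strictly increasing function of $f$, this interval is symmetric about $-\pi/2$, and $\tau=2\int_0^{c_-/2}(\Delta+k\cos y)^{-1}\dd y$. Evaluating the integral and using Eq.~\eqref{eq:tau}, we obtain
\begin{equation}
\tan\frac{c_-}{4}=\sqrt{\frac{k+\Delta}{k-\Delta}}\,
\tanh\frac{\sqrt{k^2-\Delta^2}\,(L+\gamma c_-)}{4\w}.
\end{equation}
For $c_+$, we reverse the signs of $\Delta$ and $\gamma$ in this equation, keeping $\w$. For weak coupling, $c_\mp(2\pi)\approx2\pi(k\pm\Delta)/\w$.

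Equation~\eqref{eq:tau} has a further use. For $\gamma\ne0$, the measured interval $\tau_n$ gives the sign of $f$ after the $n$-th pulse as the sign of $(\w\tau_n-L)/\gamma$. For this coupling, it thus shows on which slope of the potential the pulse has left the system.

\subsection{More than two oscillators}

Consider a network $\dot\vp_j=G_j(\vp_1,\dots,\vp_N,t)$. We observe an unstimulated unit $o$ with $\inf G_o>0$ and trigger by Eq.~\eqref{eq:drift}, with $\vp_o$ in place of $\vp_2$ and $\delta>0$. Each pulse may reach many units. Unit $j$ has its own nondecreasing kick map $K_j$ with largest delay $a_j$.

Let $m_j=\sup(G_j/G_o)-1$. Between two pulses, $\vp_j-\vp_o$ grows by at most $m_jL$. Equation~\eqref{eq:x} thus becomes $x_{n+1}\le K_j(x_n)+\delta+m_jL$, and the argument of Eq.~\eqref{eq:barrier} applies unchanged. Every unit with
\begin{equation}
a_j\ge\delta+m_jL
\label{eq:net}
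\end{equation}
satisfies $\vp_j-\vp_o\le\const-n\delta$ at the $n$-th pulse.

One drifting trigger therefore detaches all these units from the observed one, however different their PRCs are. If the total coupling input to each unit is bounded by $k<\w_o$, then $m_j\le(\w_j-\w_o+2k)/(\w_o-k)$, regardless of the size and topology of the network.

\subsection{Limit-cycle oscillators and finite pulses}

To leading order, the threshold does not depend on the idealizations made so far. Consider the smooth system
\begin{equation}
\begin{aligned}
\dot X_1&=F_1(X_1)+\e P_1(X_1,X_2)+\e uB(X_1)p(t),\\
\dot X_2&=F_2(X_2)+\e P_2(X_1,X_2),
\end{aligned}
\end{equation}
with $u>0$ and $p(t)=\sum_nw(t-t_n)$. Each $F_i$ has an exponentially stable cycle of period $T=2\pi/\w$, and any detuning is included in $P_i$. The waveform $w$ is bounded and supported in $[0,T_w]$ with $T_w<T$; it may be charge-balanced. The initial states lie within $O(\e)$ of the cycles.

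Let $\vp_i=\Theta_i(X_i)$ be the asymptotic phases, which are smooth near the cycles~\cite{guck}. On the cycles, put $Q_i=\nabla\Theta_i\cdot P_i$, $Q=Q_1-Q_2$, and $Z=\nabla\Theta_1\cdot B$. We define
\begin{equation}
\begin{aligned}
\bar f(\eta)&=\frac1{2\pi}\int_0^{2\pi}Q(s+\eta,s)\dd s,\\
A_w(\vp)&=-\int_0^{T_w}Z(\vp+\w t)\,w(t)\dd t .
\end{aligned}
\end{equation}
We assume that both have positive maxima and set
\begin{equation}
u_c=T\,\frac{\max\bar f}{\max A_w}.
\end{equation}
Let $\vartheta(X_2)$ be any protophase, i.e., a smooth angle that gains $2\pi$ per turn and has a positive derivative along the cycle.

\begin{result}\label{r:full}
Fix $C>0$. If $u<u_c$, then for small $\e$, $\eta$ is bounded below under every protocol with $t_{n+1}-t_n\ge T-C\e$. If $u>u_c$, there is $d>0$ such that, for small $\e$, triggering at $\vartheta=\vartheta_0+n(2\pi+\e d)$ gives $\eta(t_n)\le\const-n\e d$.
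\end{result}

Exponential stability keeps both states within $O(\e)$ of their cycles for all time. Hence, $\dot\vp_2=\w+\e Q_2+O(\e^2)$ and $\dot\vp_1=\w+\e Q_1+\e uZ(\vp_1)p+O(\e^2)$. As in standard averaging, we take a periodic $W(\eta,s)$ with $\w\,\partial_sW=Q(s+\eta,s)-\bar f(\eta)$ and put $\tilde\eta=\eta-\e W(\eta,\vp_2)$. Then
\begin{equation}
\dot{\tilde\eta}=\e\bar f(\tilde\eta)+\e uZ(\vp_1)p+O(\e^2).
\label{eq:avg}
\end{equation}
Over an interval of length $T+O(\e)$ that begins at $t_n$ and contains one pulse, $\tilde\eta$ changes by
\begin{equation}
\e\big[T\bar f(\tilde\eta(t_n))-uA_w(\vp_1(t_n))\big]+O(\e^2).
\label{eq:inc}
\end{equation}

Let $u<u_c$, and choose a maximizer $\eta_m\le\tilde\eta(0)$ of $\bar f$. Split time into the intervals $[t_n,t_n+T-C\e]$ and pulse-free gaps. In a fixed neighborhood of $\eta_m$, the increment~\eqref{eq:inc} is positive, and so is the derivative~\eqref{eq:avg} during gaps. Elsewhere, an interval changes $\tilde\eta$ only by $O(\e)$. By induction, $\tilde\eta\ge\eta_m$ at the end of every interval and gap, which proves the first claim.

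Let $u>u_c$. On the cycle, $\vp_2=\chi(\vartheta)$, where $\chi(\vartheta)-\vartheta$ is periodic and $0<\chi'\le M$. With $\sigma_n=\chi(\vartheta_0+n\e d)$, we have $\vp_2(t_n)=\sigma_n+2\pi n+O(\e)$, and hence $t_{n+1}-t_n=T+O(\e)$. The variable $x_n=\tilde\eta(t_n)+\sigma_n$ equals $\vp_1(t_n)-2\pi n+O(\e)$. Equation~\eqref{eq:inc} gives
\begin{equation*}
x_{n+1}\le x_n-\e uA_w(x_n)+\e(T\max\bar f+Md)+O(\e^2).
\end{equation*}
For small $\e$, the function $x-\e uA_w(x)$ is increasing. If $Md<(u-u_c)\max A_w$, then $x_n$ cannot pass a maximizer of $A_w$, exactly as in Eq.~\eqref{eq:barrier}. Since $\sigma_n=n\e d+O(1)$, the second claim follows.

Thus, the protocol does not even require the true phase of the observed unit.

\section{Finding the proper speed of the trigger}
\label{sec:speed}

We return to the model~\eqref{eq:model}, consider delays, and write $a=a_-$ and $c=c_-$. Result~\ref{r:drift} allows any drift $\delta$ up to the margin
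\begin{equation}
\mu=a-c(L).
\end{equation}
We now ask whether a faster drift, or a different schedule, produces more slips.

Let $A$ depend smoothly on $\vp$ and on the action $q$, with $a=c(2\pi)$ at $q=q_c$. We make the generic assumption that $D_{2\pi}$ and $A|_{q=q_c}$ each attain their maximum once per period, with second derivatives $-2\alpha<0$ and $-2\beta<0$, respectively. Below, $o(1)$ refers to the limit $q\to q_c$, $L\to2\pi$ with $\mu>0$. The maximizers $\eta_c$ and $\vp_-$ are those for the current $L$ and $q$.

A schedule is a predetermined sequence of trigger values $\vp_2=s_n$ with $s_{n+1}-s_n\ge L$. We do not know where the sensitive phase lies, so we allow an unknown offset $\theta$, replacing $A(\vp)$ by $A(\vp+\theta)$. The slip rate, in radians per pulse, is
\begin{equation}
r(\theta)=\liminf_{n\to\infty}\frac{\eta_0-\eta_n}{n}.
\end{equation}

\begin{result}\label{r:rate}
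Let $\Lambda=1+\sqrt{\alpha/\beta}$.

(i) Fix $\Lambda'<\Lambda$. Sufficiently close to the threshold, the uniform drift~\eqref{eq:drift} with $0<\delta\le\Lambda'\mu$ gives $r(\theta)\ge\delta$ for every $\theta$ and every initial state.

(ii) Uniformly over all schedules and initial states,
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}r(\theta)\dd\theta\le\big(\Lambda+o(1)\big)\mu .
\label{eq:minimax}
\end{equation}
\end{result}

The equation $\delta=\Lambda'[a-c(2\pi+\delta)]$ has a positive solution whenever $a>c(2\pi)$. The two parts therefore match. Asymptotically, no schedule that fires at most as often as the best uniform drift can guarantee a higher rate, or even achieve one on average.

\subsection{How fast may the trigger drift?}

To prove (i), we let the barrier in Eq.~\eqref{eq:barrier} move. The offset $\theta$ only shifts $\vp_-$, so we omit it. We may assume $\Lambda'>1$ and set $\nu=1/\Lambda'$. The condition $\Lambda'<\Lambda$ is equivalent to
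\begin{equation}
2m:=\alpha\nu^2-\beta(1-\nu)^2>0 .
\end{equation}
For a small $\rho>0$, take a smooth $2\pi$-periodic function $\xi(z)$ that lies between $0$ and $(1-\nu)z$ on $[-\pi,\pi]$, equals $(1-\nu)z$ for $|z|\le\rho/2$, and vanishes for $\rho\le|z|\le\pi$. We define
\begin{equation}
z_n=\sigma_n-\vp_-+a+\eta_c,\qquad b_n=\vp_-+\xi(z_n).
\end{equation}

The right-hand side of Eq.~\eqref{eq:x} equals $\Psi_L(K(x_n)-\sigma_n)+\sigma_{n+1}$, so it is nondecreasing in $x_n$. Therefore, $x_n\le b_n$ implies $x_{n+1}\le b_{n+1}$, provided that for all $z$
\begin{equation}
H(z)\ge\delta-\xi(z+\delta)+\xi(z).
\label{eq:super}
\end{equation}
Here, with $\xi=\xi(z)$,
\begin{equation*}
H(z)=A(\vp_-+\xi)-D_L\big(\eta_c-z+\xi+a-A(\vp_-+\xi)\big).
\end{equation*}

For $|z|\le\rho$, we have $|\xi|\le(1-\nu)|z|$ and $|z-\xi|\ge\nu|z|$. Taylor expansion gives
\begin{equation}
\begin{aligned}
H(z)&=\mu+\alpha(z-\xi)^2-\beta\xi^2+\big(O(\rho)+o(1)\big)z^2\\
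&\ge\mu+mz^2,
\end{aligned}
\end{equation}
once $\rho$ is fixed small enough and we are close enough to the threshold. For $\rho\le|z|\le\pi$, the function $H=a-D_L(\eta_c-z)$ exceeds a positive constant, because the maximum of $D_L$ is unique.

For $|z|\le\rho/4$, the right-hand side of Eq.~\eqref{eq:super} equals $\nu\delta\le\mu\le H$. For all other $z$, it is $O(\delta)$ and tends to zero, while $H$ stays above a positive constant. Hence, Eq.~\eqref{eq:super} holds. Shifting $\vp_-$ by a multiple of $2\pi$ so that $x_0\le b_0$, we conclude that $x_n$ is bounded above. Thus, $\eta_n\le\const-n\delta$, which proves (i).

\subsection{Can another schedule do better?}

To prove (ii), we count passages through the bottleneck with a weight, and choose the weight so that the gain per pulse has a state-independent bound. This is a verification argument of the kind used in optimal control.

Set $\lambda=\sqrt{\alpha\beta}$ and $v(Y)=e^{-(\alpha+\lambda)Y^2}$. Using $1+X\le e^X$ and then maximizing over $Y$, we obtain the key inequality
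\begin{multline}
v(Y)\big[1+\alpha Y^2-\beta(Y+\zeta)^2\big]\le e^{-\lambda Y^2-\beta(Y+\zeta)^2}\\
\le e^{-\lambda\beta\zeta^2/(\lambda+\beta)}=v(\zeta/\Lambda).
\label{eq:gauss}
\end{multline}
Fix $R>1$ and a continuous function $v_R$ with $0\le v_R\le v$, which equals $v$ on $[1-R,R-1]$ and vanishes outside $[-R,R]$. Let $I=\int v$ and $I_R=\int v_R$. We define a nondecreasing function $V$ with a $2\pi$-periodic derivative by
\begin{equation}
V'(y)=\frac1{\sqrt\mu}\,v_R\Big(\frac{y-\eta_c}{\sqrt\mu}\Big),\qquad |y-\eta_c|\le\pi .
\end{equation}
Then $V(y)-I_Ry/2\pi$ is bounded.

Let $y_n$ be the phase difference just after the $n$-th pulse. Since $y_n-\eta_n$ is bounded, we can compute $r$ from $y_n$. With $L_n=s_{n+1}-s_n\ge L$ and $s=s_{n+1}+\theta$,
\begin{equation}
y_{n+1}=K\big(\Psi_{L_n}(y_n)+s\big)-s .
\end{equation}
We estimate $V(y_n)-V(y_{n+1})$. By periodicity, we may assume $-R\sqrt\mu<y_n-\eta_c\le2\pi-R\sqrt\mu$. Note that $f>0$ near $\eta_c$, so $\Psi_{L_n}\ge\Psi_L$ there.

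First, let $y_n\ge y^\circ=\eta_c+2R\sqrt\mu$. Then
\begin{equation*}
y_{n+1}\ge\Psi_L(y^\circ)-a=y^\circ-O(\mu)>\eta_c+R\sqrt\mu .
\end{equation*}
Since $V$ is constant between $\eta_c+R\sqrt\mu$ and $y_n$, it does not decrease in this step.

Otherwise, $y_n=\eta_c+\sqrt\mu\,Y$ with $|Y|\le2R$. Monotonicity of $K$ gives
\begin{equation}
y_n-y_{n+1}\le A\big(y_n+D_L(y_n)+s\big)-D_L(y_n).
\label{eq:step}
\end{equation}
We define $\zeta_n$ by $\sqrt\mu\,\zeta_n=\eta_c+c+s-\vp_-$, reduced to $[-\pi,\pi)$. Modulo $2\pi$, the argument of $A$ is $\vp_-+\sqrt\mu\,(Y+\zeta_n)+O(\mu)$. We have $D_L(y_n)\ge c-O(\mu)$, and $A$ falls below $a$ at least quadratically in the distance from $\vp_-$. Hence, there is a constant $R'$, depending on $R$, such that the right-hand side of Eq.~\eqref{eq:step} is negative for $|\zeta_n|>R'$. For $|\zeta_n|\le R'$, it equals
\begin{equation}
\mu\big[1+\alpha Y^2-\beta(Y+\zeta_n)^2+o(1)\big].
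\end{equation}
This is a step of size $O(\sqrt\mu)$ in $Y$. Uniform continuity of $v_R$ and Eq.~\eqref{eq:gauss} therefore give, in all cases,
\begin{equation}
V(y_n)-V(y_{n+1})\le\sqrt\mu\,\big[v(\zeta_n/\Lambda)+\epsilon\big]\mathbf 1_{|\zeta_n|\le R'},
\label{eq:gain}
\end{equation}
where $\epsilon=o(1)$ is positive and independent of the state, the schedule, $n$, and $\theta$.

The right-hand side of Eq.~\eqref{eq:gain} is nonnegative and depends on $\theta$ only through $\zeta_n$. Since $\mathrm d\theta=\sqrt\mu\dd\zeta_n$, its average over $\theta$ is at most $\mu(\Lambda I+2R'\epsilon)/2\pi$, whatever the value of $s_{n+1}$. We sum over the pulses, divide by their number, and apply Fatou's lemma. This yields
\begin{equation}
\frac1{2\pi}\int_0^{2\pi}r(\theta)\dd\theta\le\mu\,\frac{\Lambda I+2R'\epsilon}{I_R}.
\end{equation}
Letting first $\mu\to0$ and then $R\to\infty$, we have $\epsilon\to0$ and $I_R\to I$. This proves Eq.~\eqref{eq:minimax}.

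\section{Discussion}
\label{sec:disc}

We have found the exact pulse strength at which one pulse per cycle can unlock two oscillators, and have shown that it does not depend on which unit is observed. When the unstimulated unit is observed, the search for an optimal trigger phase posed in Ref.~\onlinecite{mr} can be dispensed with. A fixed phase may not work at all, whereas a drifting trigger works whenever the pulses exceed the threshold. Multistability requires no extra care. The protocol also tolerates bounded disturbances: adding to Eq.~\eqref{eq:x} any term not exceeding $a_--c_-(L)-\delta$ leaves Eq.~\eqref{eq:barrier} intact.

Missing information does have a price, but it is paid in the slip rate. When the stimulated unit is observed, the return map generically passes through a saddle-node bifurcation, and the rate follows the usual square-root law~\cite{prk}. A predetermined schedule can guarantee only the linear law $\Lambda\mu$. For the example of Section~\ref{sec:ill}, $\alpha=\beta$ to leading order in the coupling, so $\Lambda=2$.

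We close with the limitations. The bound~\eqref{eq:minimax} concerns predetermined schedules. If the second oscillator drives the first without feedback, its signal carries no information about $\theta$, and the bound covers every protocol with the given spacing that observes only this unit. With mutual coupling, the inter-pulse intervals carry information, and we do not know whether a model-free adaptive rule can recover the square-root law. The network condition~\eqref{eq:net} is sufficient but in general not necessary. Results~\ref{r:fixed}, \ref{r:drift}, and \ref{r:rate} assume order-preserving kicks, and Result~\ref{r:full} assumes weak coupling and weak pulses. Finally, predicting $c_\mp$ from subthreshold data for general coupling functions remains open, although the drifting trigger does not need this prediction to work.

\end{document}
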